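# A short proof of the quantitative disjointness of nilflows from horospherical flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz proved that a horospherical orbit which equidistributes at a polynomial rate is orthogonal to nilcharacters, with a power saving. We give a short proof that uses no higher-order Fourier analysis. It rests on one observation: modulo a lattice, a product of $k+1$ elements of a $k$-step nilpotent group is the exponential of a sum of bounded terms, each of which omits one of the elements. Ordinary Fourier inversion and the Cauchy–Schwarz inequality then finish the proof. The estimate holds for all Lipschitz nilsequences and is uniform in the nilflow.

## 1. The theorem

### Setting

Let $G$ be a connected semisimple linear Lie group without compact factors, $\Gamma$ a lattice, and $\mu$ the invariant probability measure on $X=G/\Gamma$. Let $H$ be the expanding horospherical subgroup of a one-parameter group $(a_t)$ of semisimple elements, and let $n=\dim H\ge1$.

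Let $B_1$ be the unit ball of a right-invariant Riemannian metric on $H$, and normalize Haar measure so that $\operatorname{vol}B_1=1$. For $R\ge1$ put
$$B_R=a_{\log R}B_1a_{-\log R},\qquad V=\operatorname{vol}B_R=R^{d}.$$
We write $\mathbb E_u$ for the average over $u\in B_R$. We write $S_K(f)$ for the largest supremum norm of a derivative of $f$ of order at most $K$, taken along a fixed basis of the Lie algebra $\mathfrak g$.

As in [K], a point $x\in X$ *equidistributes with rate $\gamma>0$* if, for some $K$, every $\gamma'<\gamma$ and all smooth $f$ of mean zero,
$$|\mathbb E_u f(ux)|\ll_{\gamma'} V^{-\gamma'}S_K(f).\tag{E}$$
Also as in [K], $s>0$ is a rate of decay of matrix coefficients: for some $K_0$, all $h\in H$ and all smooth $f$ of mean zero,
$$\Big|\int_X f(hz)\overline{f(z)}\,d\mu(z)\Big|\ll(1+\|\log h\|)^{-s}S_{K_0}(f)^2.\tag{M}$$
This classical estimate holds for every irreducible lattice; see [BEG, §1.1]. Reducible lattices are discussed in §5.

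Fix an integer $M\ge\max\{K,K_0,1\}$ and a number $\sigma\in(0,1)$ with $\sigma\le s$. Put
$$S=S_M,\qquad \theta=\frac{\sigma}{2(2M+\sigma)}.$$

Finally, let $N$ be a nilpotent Lie group whose Lie algebra $\mathfrak n$ has dimension $m\geq1$ and step $k$, so that $1\le k\le m$. Let $\Lambda$ be a lattice in $N$, and fix a Riemannian metric on the compact manifold $Y=N/\Lambda$. Lipschitz norms include the supremum norm.

**Theorem.** *Suppose that $x$ equidistributes with rate $\gamma$, and let*
$$0<\eta<\frac{2}{m+2}\,\theta^{k}\min\{\gamma,1/n\}.\tag{1}$$
*Then for every continuous homomorphism $\phi:H\to N$, every $y\in Y$, every Lipschitz function $\psi$ on $Y$, every smooth $f$ on $X$ of mean zero, and every $R\ge1$,*
$$\big|\mathbb E_u\,\psi(\phi(u)y)\,f(ux)\big|\ll V^{-\eta}\,\|\psi\|_{\rm Lip}\,S(f).$$
*The implied constant does not depend on $\phi,y,\psi,f$ or $R$. If $\|\psi\|_{\rm Lip}$ is replaced by $\|\psi\|_{C^{m+1}}$, the factor $2/(m+2)$ in (1) can be omitted.*

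### Previous results

Venkatesh [V, §3] proved such an estimate for horocycle flows twisted by characters, making an argument of Bourgain [B] quantitative. McAdam [M] and Auer [A] treated characters of higher-dimensional abelian groups.

The general power saving is due to Katz [K, Theorem 1.6]. There $\phi$ is an inclusion and $\psi$ is a nilcharacter, that is, a Lipschitz function transforming by a character under the centre of $N$. His is the only proof I know. It is an induction on the degree of the nilcharacter. Each step applies a van der Corput inequality on $H$, uses the calculus of Green, Tao and Ziegler [GTZ, Appendix E] to recognize the differenced nilcharacter as a nilsequence of lower degree, and then approximates that nilsequence by new nilcharacters.

### What is new

The main contribution is the proof. Lemma 1 replaces all of the nilcharacter calculus. It is applied once, after which the nilmanifold plays no further part. There are no vertical characters and no auxiliary nilmanifolds, and there is one approximation instead of one per step. Beyond (E) and (M), we use only textbook Lie theory.

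The proof also gives uniformity in $\phi$, and a Sobolev order independent of $N$. For smooth $\psi$, the exponent depends on $N$ only through its step.

The exponent (1) is always larger than the one Katz's argument yields. The numerical value printed in [K, (1.3)] is different, because of an arithmetic slip in the last step of that argument, and I do not claim that value in all cases. Section 5 gives the details.

The principle that nilsequences are controlled by Gowers-type norms is well known [GT, §11], [HK], [EZ], [F, Proposition 2.4]. Those proofs use cube or Hall–Petresco nilmanifolds. I have not seen Lemma 1 in the literature; its proof is a variant of P. Hall's collection process. Lemma 2 combines the standard Cauchy–Schwarz argument for cylinder functions [BNS] with Venkatesh's use of mixing.

## 2. Products in a nilmanifold

We may assume that $N$ is connected and simply connected. Indeed, the orbit $\phi(H)y$ lies in one of the finitely many components of $Y$. That component is a quotient, by a lattice, of the universal cover of the identity component of $N$. The map $\phi$ lifts to this cover because $H$ is simply connected.

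Let $N=N_1\supset N_2\supset\cdots$ be the lower central series, with Lie algebras $\mathfrak n_i$. Thus $[\mathfrak n_i,\mathfrak n_j]\subset\mathfrak n_{i+j}$ and $\mathfrak n_{k+1}=0$. We use two standard facts [R, Chapter II].

* The map $\exp:\mathfrak n\to N$ is a diffeomorphism, and $\log(e^ve^w)-v-w$ is a fixed finite linear combination of iterated brackets, each involving both $v$ and $w$ (Baker–Campbell–Hausdorff).
* The group $\Lambda\cap N_i$ is cocompact in $N_i$ (Malcev).

**Lemma 1.** *There are bounded Borel maps $v_0,\dots,v_k:N^{k+1}\to\mathfrak n$ of the variables $g_0,\dots,g_k$, with $v_j$ independent of $g_j$, such that*
$$g_k\cdots g_1g_0\,\Lambda=\exp(v_0+\dots+v_k)\,\Lambda .$$

*Proof.* A *term of weight $i\ge1$* is a Borel map $N^{k+1}\to\mathfrak n_i$ that depends on at most $i$ of the variables. The bracket of terms of weights $i$ and $j$ is a term of weight $i+j$. Terms of weight greater than $k$ vanish, and we discard them.

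Each $\log g_j$ is a term of weight $1$, so $v=\log(g_k\cdots g_0)$ is a finite sum of terms. We modify this sum, keeping the coset $e^v\Lambda$ fixed, until all its terms are bounded.

Let $w$ be an unbounded term of least weight $i$ in the sum. Choose $\lambda\in\Lambda\cap N_i$, as a function of $w$, so that $e^w\lambda$ lies in a fixed compact subset of $N_i$. Taking the first suitable $\lambda$ in an enumeration makes this choice Borel. Then $\log\lambda$ and $w'=\log(e^w\lambda)$ are terms of weight $i$, and $w'$ is bounded.

Every bracket in the expansions of $\log(e^v\lambda)$ and $\log(e^w\lambda)$ involves $\log\lambda$ and at least one other term, so it has weight greater than $i$. Hence, up to finite sums of terms of weight greater than $i$,
$$\log(e^v\lambda)\equiv v+\log\lambda\equiv (v-w)+w'.$$
Replacing $v$ by $\log(e^v\lambda)$ therefore exchanges $w$ for a bounded term, and otherwise only adds terms of higher weight. Finitely many such replacements make all terms of weight $i$ bounded. We do this for $i=1,\dots,k$ in turn.

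Each remaining term depends on at most $k$ of the $k+1$ variables. Assign to each term a variable that it omits, and let $v_j$ be the sum of the terms assigned to $g_j$. ∎

## 3. Weights that omit a variable

### A one-parameter subgroup

We shall shift along a single subgroup $h_t=\exp(tW)$ of $H$.

Write $\mathfrak g=\bigoplus\mathfrak g_\beta$, where the eigenvalues of $\operatorname{Ad}a_t$ on $\mathfrak g_\beta$ have modulus $e^{\beta t}$. Then $\operatorname{Lie}H=\bigoplus_{\beta>0}\mathfrak g_\beta$. Let $\alpha$ be the largest $\beta$ that occurs, and fix a nonzero $W\in\mathfrak g_\alpha$. Note that $d\le n\alpha$.

The Killing form pairs $\mathfrak g_\beta$ with $\mathfrak g_{-\beta}$, so every $\beta$ lies in $[-\alpha,\alpha]$. Hence $(\operatorname{ad}W)^3=0$ and $\|\operatorname{Ad}h_t\|\ll(1+|t|)^2$. The Leibniz rule gives
$$S\big((f\circ h_t)\,\overline{(f\circ h_{t'})}\big)\ll r^{2M}S(f)^2\qquad(r\ge1,\ \ t,t'\in[0,r]).\tag{2}$$

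We also have
$$\operatorname{vol}(h_tB_R\,\triangle\,B_R)/V\ll |t|\,R^{-\alpha}\le|t|\,V^{-1/n}.\tag{3}$$
Indeed, the left side equals $\operatorname{vol}(bB_1\triangle B_1)$, where $b=a_{-\log R}h_ta_{\log R}$ is at distance $\tau\ll|t|R^{-\alpha}$ from the identity. By right-invariance, $b$ moves every point by $\tau$. For $\tau\le1$, the symmetric difference therefore lies in the shell between radii $1-\tau$ and $1+\tau$, which has volume $O(\tau)$. For $\tau>1$ the bound is trivial.

### The Cauchy–Schwarz argument

Fix $0<\gamma'<\min\{\gamma,1/n\}$ and put
$$\varepsilon=V^{-\gamma'},\qquad \varepsilon_j=\varepsilon^{\theta^j}\ \ (j\ge0),\qquad r_j=\varepsilon_{j-1}^{-1/(2M+\sigma)}\ \ (j\ge1).$$
These numbers satisfy
$$r_j^{-\sigma}=r_j^{2M}\varepsilon_{j-1}=\varepsilon_j^2,\qquad 1\le r_j\le\varepsilon^{-1/2}.\tag{4}$$
From now on, the variable $t_j$ is averaged over $[0,r_j]$.

**Lemma 2.** *Let $\ell\ge0$, and let $c_0,\dots,c_\ell$ be Borel functions of $(u,t_1,\dots,t_\ell)$ with $|c_j|\le1$. Suppose that $c_0$ is independent of $u$, and that $c_j$ is independent of $t_j$ for $j\ge1$. Then for every smooth $f$ of mean zero,*
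$$\Big|\mathbb E_{u,t_1,\dots,t_\ell}\ f(h_{t_1+\dots+t_\ell}ux)\prod_{j=0}^{\ell}c_j\Big|\ll_\ell\varepsilon_\ell\,S(f).$$

*Proof.* For $\ell=0$ the function $c_0$ is constant, and the claim is (E).

Let $\ell\ge1$, normalize $S(f)=1$, and call the average $A$. Since $c_\ell$ does not depend on $t_\ell$, the Cauchy–Schwarz inequality in the other variables removes it:
$$|A|^2\le\mathbb E_{t,t'\in[0,r_\ell]}\ \mathbb E_{u,t_1,\dots,t_{\ell-1}}\ F_{t,t'}(h_{t_1+\dots+t_{\ell-1}}ux)\prod_{j=0}^{\ell-1}c_j'.$$
Here
$$F_{t,t'}=(f\circ h_t)\,\overline{(f\circ h_{t'})},\qquad c'_j=c_j|_{t_\ell=t}\cdot\overline{c_j|_{t_\ell=t'}}.$$
For fixed $t,t'$, the functions $c_j'$ satisfy the hypothesis with $\ell-1$ in place of $\ell$.

Split $F_{t,t'}$ into its mean and a function of mean zero. By (M), the mean is $O((1+|t-t'|)^{-\sigma})$. By (2) and induction, the part of mean zero contributes $O(r_\ell^{2M}\varepsilon_{\ell-1})$. Averaging over $t,t'$, and using $\sigma<1$ and (4), we get
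$$|A|^2\ll r_\ell^{-\sigma}+r_\ell^{2M}\varepsilon_{\ell-1}=2\varepsilon_\ell^2.\qquad∎$$

## 4. Proof of the theorem

Normalize $S(f)=\|\psi\|_{\rm Lip}=1$, and let $I=\mathbb E_u\,\psi(\phi(u)y)f(ux)$. Write $y=\tilde y\Lambda$ and put
$$g_0=\phi(u)\tilde y,\qquad g_j=\phi(h_{t_j})\quad(1\le j\le k).$$
Let $v_0,\dots,v_k$ be the maps of Lemma 1, which depend only on $N$ and $\Lambda$. Fix $\chi\in C_c^\infty(\mathfrak n)$ equal to $1$ on the range of $v_0+\dots+v_k$, and set
$$\Psi(v)=\chi(v)\,\psi(e^v\Lambda).$$
This function on $\mathfrak n\cong\mathbb R^m$ is supported in a fixed compact set and has Lipschitz norm $O(1)$.

By (3) and (4), replacing $u$ by $h_{t_1+\dots+t_k}u$ changes $I$ by $O(\varepsilon^{-1/2}V^{-1/n})=O(\varepsilon^{1/2})$. Averaging over the $t_j$ and applying Lemma 1 gives
$$I=\mathbb E_{u,t_1,\dots,t_k}\ f(h_{t_1+\dots+t_k}ux)\,\Psi(v_0+\dots+v_k)+O(\varepsilon^{1/2}).\tag{5}$$

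Let $\rho_\delta=\delta^{-m}\rho(\cdot/\delta)$ be a standard mollifier, and put $\Psi_\delta=\Psi*\rho_\delta$. Then $\|\Psi-\Psi_\delta\|_\infty\ll\delta$. By Cauchy–Schwarz and Plancherel,
$$\|\widehat{\Psi_\delta}\|_1\le\|\Psi\|_2\,\|\rho_\delta\|_2\ll\delta^{-m/2}.$$
Fourier inversion gives
$$\Psi_\delta(v_0+\dots+v_k)=\int_{\mathbb R^m}\widehat{\Psi_\delta}(\xi)\prod_{j=0}^ke^{2\pi i\,\xi\cdot v_j}\,d\xi .$$
Now $v_0$ is independent of $u$, and $v_j$ is independent of $t_j$ for $j\geq1$. So for each $\xi$, Lemma 2 applies with $c_j=e^{2\pi i\,\xi\cdot v_j}$. Therefore
$$|I|\ll\varepsilon^{1/2}+\delta+\delta^{-m/2}\varepsilon_k .$$
Take $\delta=\varepsilon_k^{2/(m+2)}$. Since $\varepsilon^{1/2}\le\varepsilon_k\le\delta$, we obtain
$$|I|\ll V^{-2\theta^k\gamma'/(m+2)}.$$
Taking $\gamma'$ close to $\min\{\gamma,1/n\}$ proves the estimate for every $\eta$ in (1). No constant depended on $\phi,y,\psi,f$ or $R$.

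If $\|\psi\|_{C^{m+1}}=1$, then $\|\widehat\Psi\|_1\ll1$. No mollification is needed, and (5) gives $|I|\ll\varepsilon_k$. ∎

## 5. Comparison with Katz's statement

**The statement.** To obtain the estimate [K, (1.2)], take $\phi$ to be the inclusion, $\psi$ a nilcharacter and $K'=M$. Since $k\le m$, the exponent may be chosen to depend on $N$ only through $\dim N$, as it does there. Arithmeticity of $\Gamma$ is not needed.

The dependence of the constant on $\psi$ is suppressed in Katz's statement, but it appears in his proof [K, (4.2)–(4.4)]. It cannot be avoided. A Heisenberg nilcharacter can take arbitrary smooth values along an orbit segment that projects injectively to the base torus.

**Reducible lattices.** Katz takes (M) as given, but it can fail when $\Gamma$ is reducible. A power saving still holds in that case, because we used (M) only along $h_t$.

To see this, note that $X$ is finitely covered by a product of irreducible quotients $G_i/\Gamma_i$ [R, Chapter V]. By (E) the orbit $Hx$ is dense, so $\operatorname{Lie}H$ meets every $\operatorname{Lie}G_i$ nontrivially. Choose $\alpha_i$ and $W_i$ in each factor as in §3, and put $W=\sum W_i$. Then (2) still holds. Applying (M) in one variable at a time shows that $h_t$ mixes at a polynomial rate. Finally, (3) holds with $1/n$ replaced by $\min_i\alpha_i/d$. The proof goes through with the same replacement in (1).

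**The exponent.** Katz's Følner estimate [K, Proposition 3.1] presupposes that $a_t$ is parametrized so that every positive $\beta$ is at least $1$. Thus $d\ge n$. Put
$$\gamma_0=\min\Big\{\gamma,\frac{s}{d(2d+3s)}\Big\}\le\min\{\gamma,1/n\},\qquad \sigma=\frac{s}{d+s}.$$
This value of $\sigma$ is admissible in our theorem. The exponent printed in [K, (1.3)] is
$$\frac1{(2n+2)^m}\Big(\frac{2M}{2M+1}\Big)^m\gamma_0.\tag{6}$$

The argument in [K] does not establish (6). Let $\gamma_{m-1}$ be the exponent from the previous step of his induction. Put $\kappa=\gamma_{m-1}/(n+1)$, and let $U$ be the volume of his auxiliary ball $B_r$. His bound [K, (4.5)] for $|I|^2$ is
$$U^{2M}V^{-\kappa}+U^{-\sigma}+\text{(a boundary term)}.$$
He chooses $U=V^{\kappa/(2M+1)}$. The first term is then $V^{-\kappa/(2M+1)}$, but [K, (4.6)] records it as $V^{-2M\kappa/(2M+1)}$.

No other choice of $U$ repairs this: the minimum of the sum of the first two terms has order $V^{-2\theta\kappa}$. So his recursion gives $\gamma_m=\theta\gamma_{m-1}/(n+1)$, and the exponent his argument yields is
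$$\Big(\frac{\theta}{n+1}\Big)^m\gamma_0.\tag{7}$$

Our exponent (1) exceeds (7) in every case, by a factor of at least
$$\frac{2(n+1)^m}{m+2}\,\theta^{-(m-k)}\ \ge\ \frac43 .$$
It also exceeds the printed value (6) whenever $(n+1)^m\ge\theta^{-k}$, and so for every fixed step once $\dim N$ is large enough. I do not know whether (6) is valid in all the remaining cases.

## References

[A] M. Auer, *Weak mixing and sparse equidistribution*, arXiv:2408.15238.

[BNS] L. Babai, N. Nisan and M. Szegedy, *Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs*, J. Comput. System Sci. 45 (1992).

[BEG] M. Björklund, M. Einsiedler and A. Gorodnik, *Quantitative multiple mixing*, J. Eur. Math. Soc. 22 (2020); arXiv:1701.00945. Only the classical two-point estimate recalled in §1.1 is used.

[B] J. Bourgain, *Double recurrence and almost sure convergence*, J. Reine Angew. Math. 404 (1990).

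[EZ] T. Eisner and P. Zorin-Kranich, *Uniformity in the Wiener–Wintner theorem for nilsequences*, arXiv:1208.3977.

[F] N. Frantzikinakis, *Multiple correlation sequences and nilsequences*, Invent. Math. 202 (2015); arXiv:1407.0631.

[GT] B. Green and T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).

[GTZ] B. Green, T. Tao and T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).

[HK] B. Host and B. Kra, *Uniformity seminorms on $\ell^\infty$ and applications*, J. Anal. Math. 108 (2009); arXiv:0711.3637.

[K] A. Katz, *Quantitative disjointness of nilflows from horospherical flows*, arXiv:1910.04675. Numbering and comments refer to the arXiv text.

[M] T. McAdam, *Almost-prime times in horospherical flows on the space of lattices*, J. Mod. Dyn. 15 (2019).

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[V] A. Venkatesh, *Sparse equidistribution problems, period bounds and subconvexity*, Ann. of Math. 172 (2010).
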